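\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal Constants for Locally Compact Groups]
{The Optimal Constants \\ in H\"older-Brascamp-Lieb Inequalities \\ for Arbitrary Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
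\maketitle

\section{Introduction}

A locally compact HBL datum is a family $(\phi_j:G\to G_j:\ 1\le j\le m)$ of continuous, open, surjective homomorphisms between locally compact Hausdorff groups, each carrying a fixed left Haar measure. For every such datum and every $s\in(0,1]^m$ we determine the optimal constant $B\in(0,\infty]$ in
\begin{equation}\label{main}
\int_G\prod_j f_j(\phi_j(x))^{s_j}\,dx\le B\prod_j\Big(\int_{G_j}f_j\Big)^{s_j},\qquad 0\le f_j\in C_c(G_j).
\end{equation}
No commutativity, unimodularity, amenability or countability is assumed.

The standing conventions cost nothing. An index with $s_j=0$ can be deleted. If \eqref{main} holds with $B<\infty$ for some continuous homomorphisms $\phi_j$, then each $\phi_j$ maps compact neighborhoods to sets of positive measure. It is therefore open by the Steinhaus--Weil theorem, and $G_j$ can be replaced by $\phi_j(G)$.

For real vector spaces, Lieb \cite{L} showed that the constant can be computed from Gaussians, and Bennett, Carbery, Christ and Tao \cite{BCCT08,BCCT10} characterized its finiteness. For discrete Abelian groups, Christ \cite{C}, building on \cite{BCCT10,CDKSY}, proved that the constant is a supremum over finite subgroups if a rank condition holds, and is infinite otherwise.

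Bennett and Jeong \cite{BJ} extended Christ's formula to all finite groups and to compact Abelian Lie groups. Bennett and Cowling \cite{BC} determined the constant for all locally compact Abelian groups, and left the noncommutative case for future work. Cowling, Li and Liang \cite{CLL} treated compact Lie groups, and homogeneous Lie groups with homomorphisms that respect dilations. These two papers are the closest predecessors of this one, and the form of Theorem~\ref{thm:general} is modelled on the product formula of \cite{BC}. As far as we know, our results are new already for infinite non-Abelian discrete groups and for general connected Lie groups. Young's inequality on a non-Abelian group is not of the form \eqref{main}; for its sharp constant see \cite{WY}.

\subsection{Notations}
We write $|E|$ for Haar measure, $\KK_j=\ker\phi_j$, and $G^\circ$ for the identity component of $G$. The exponents $s$ are fixed, and a datum is named by its source group.

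An open subgroup of $G$ inherits a datum by restriction. A closed normal subgroup $N$ is \emph{admissible} if each $\phi_j(N)$ is closed and $\phi_j:N\to\phi_j(N)$ is open. For $\sigma$-compact $N$ the second requirement follows from the first. An admissible $N$ gives data $(N\to\phi_j(N))$ and $(G/N\to G_j/\phi_j(N))$. Measures are always chosen so that Weil's formula $\int_Gf=\int_{G/N}\int_Nf(xn)\,dn\,d(xN)$ holds for $G$ and for each $G_j$. When we divide by a compact normal subgroup $W$, the groups $W$ and $\phi_j(W)$ carry probability measures unless otherwise stated.

A Lie group datum induces a linear datum $(d\phi_j:\fr g\to\fr g_j)$. Lebesgue measures are normalized so that the exponential maps have Jacobian $1$ at the origin.

\subsection{Key definitions}

\begin{definition}
$\B(G)$ is the optimal constant in \eqref{main}. If $G$ is totally disconnected, then
\[
A(K)=|K|\prod_j|\phi_j(K)|^{-s_j},\qquad \A(G)=\sup_KA(K),
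\]
where $K$ ranges over the compact open subgroups of $G$.
\end{definition}

Call a locally compact group $H$ \emph{flat} if it is compactly generated and is Abelian modulo a compact normal subgroup. Its quotient by its largest compact normal subgroup is then $\R^a\times\Z^b$, and we put $\rank H=a+b$. The closure of a continuous homomorphic image of a flat group is flat.

\begin{definition}
$\PP(G)$ is the set of all $s$ such that
\begin{equation}\label{rank}
\rank H\le\sum_js_j\rank\overline{\phi_j(H)}
\end{equation}
for every closed flat subgroup $H\le G$, and
\begin{equation}\label{cover}
\sum_{j:\ \overline{\phi_j(H)}\text{ is noncompact}}s_j\ge1
\end{equation}
for every closed, compactly generated, noncompact subgroup $H\le G$.
\end{definition}

For Abelian groups, \eqref{rank} is the rank condition of \cite{BCCT10,C,BC}, and it implies \eqref{cover}.

\begin{definition}\label{def:codim}
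Let $W$ be a compact normal subgroup of $G^\circ$ such that $G^\circ/W$ is a Lie group, with Lie algebra $\fr g$. Let $\fr k_j\subset\fr g$ be the Lie algebra of the image of $G^\circ\cap\KK_j$. For linear subspaces $\fr v\subset\fr g$ put
\[
\delta(\fr v)=\sum_js_j\dim\big(\fr v/(\fr v\cap\fr k_j)\big)-\dim\fr v .
\]
The \emph{codimension condition} holds if $\delta(\fr g)\le\delta(\fr v)$ for all such $W$ and $\fr v$.
\end{definition}

If $\fr n\subset\fr v$ is an ideal of $\fr g$, then $\delta(\fr v/\fr n)=\delta(\fr v)-\delta(\fr n)$ in the quotient datum. So the condition passes to quotients, and if $G^\circ$ is a Lie group only $W=\{1\}$ need be considered.

\subsection{Discrete and totally disconnected groups}

\begin{theorem}\label{thm:td}
Let $G$ be totally disconnected. If $s\in\PP(G)$ then $\B(G)=\A(G)$. Conversely, if $B<\infty$ and
\begin{equation}\label{sets}
|E|\le B\prod_j|\phi_j(E)|^{s_j}\quad\text{for all compact }E\subset G,
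\end{equation}
then $s\in\PP(G)$ and $B\ge\A(G)$. In particular, $\B(G)=\infty$ if $s\notin\PP(G)$.
\end{theorem}

This removes both commutativity and discreteness from the main theorem of \cite{C}. For discrete groups it takes the following form.

\begin{corollary}\label{cor:discrete}
Let $G$ and $G_j$ be arbitrary discrete groups with counting measure. Then $\B(G)<\infty$ if and only if
\begin{enumerate}
\item[(a)] $\rank H\le\sum_js_j\rank\phi_j(H)$ for every finitely generated Abelian $H\le G$;
\item[(b)] $\sum_{j:|\phi_j(H)|=\infty}s_j\ge1$ for every infinite finitely generated $H\le G$;
\item[(c)] $A(K)$ is bounded on the finite subgroups $K\le G$.
\end{enumerate}
In that case $\B(G)$ is the supremum of $A(K)$ over the finite normal subgroups $K$.
\end{corollary}

Condition (b) cannot be omitted. Let $G$ be a Tarski monster, that is, an infinite group whose proper nontrivial subgroups all have the same prime order. Take $m=1$, $\phi_1$ the identity, and $s_1<1$. Then (a) and (c) hold, but $\B(G)=\infty$.

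\subsection{General groups}

Let $C$ be the largest compact normal subgroup of $G^\circ$. Then $L=G^\circ/C$ is a connected Lie group, whose Lie algebra we denote by $\fr l$, and $Q=G/G^\circ$ is totally disconnected.

\begin{theorem}\label{thm:general}
For an arbitrary locally compact HBL datum, $\B(G)<\infty$ if and only if
\begin{enumerate}
\item[(i)] each $\phi_j(G^\circ)$ is closed;
\item[(ii)] the codimension condition holds;
\item[(iii)] $s\in\PP(L)\cap\PP(Q)$;
\item[(iv)] $\A(Q)<\infty$.
\end{enumerate}
In that case
\[
\B(G)=\B(\fr l)\,\A(Q).
\]
\end{theorem}

The factor $\B(\fr l)$ is a Euclidean Brascamp--Lieb constant. By \cite{L}, every finite constant $\B(G)$ is thus the product of a supremum over Gaussians and a supremum over compact open subgroups.

\section{Preliminary facts}

We use the following known results.
\begin{enumerate}
\item[(F1)] If $G$ is finite then $\B(G)=\A(G)$ \cite[\S6]{BJ}.
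\item[(F2)] If $G$ is discrete, Abelian and torsion-free, and \eqref{rank} holds, then $\B(G)=1$ for counting measures \cite{CDKSY,C}.
\item[(F3)] For a linear datum, $\B(\fr g)<\infty$ if and only if $\delta(\fr g)=0\le\delta(\fr v)$ for all $\fr v$. The inequality with integration restricted to a ball has a finite constant if and only if $\delta(\fr g)\le\delta(\fr v)$ for all $\fr v$ \cite{BCCT10}.
\item[(F4)] Every identity neighborhood in $G$ contains a compact subgroup $W$ which is normal in an open subgroup $G'$, with $G'/W$ a connected Lie group. If $G$ is totally disconnected, its compact open subgroups form a neighborhood base at $1$. If $G$ is connected, it has a largest compact normal subgroup. See \cite{MZ}.
\end{enumerate}

For a Borel set $S\subset G$, let $b(S)$ be the optimal constant in \eqref{main} when the integral on the left is restricted to $S$. By regularity, these inequalities extend to all nonnegative integrable Borel functions. Thus \eqref{main} implies \eqref{sets}. The function $b$ is monotone and invariant under left translation. Moreover $b(H)=\B(H)$ for open subgroups $H$, and $\B(G)$ is the supremum of $b(P)$ over compact sets $P$.

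\begin{lemma}\label{lem:nec}
For any datum, if \eqref{sets} holds with $B<\infty$ then $s\in\PP(G)$.
\end{lemma}

\begin{proof}
Fix a compact identity neighborhood $V\subset G$. Let $H$ be closed and flat, of rank $r$, and let $r_j=\rank\overline{\phi_j(H)}$. Let $H_n\subset H$ be the preimage of the ball of radius $n$ in $\R^a\times\Z^b$. It contains $\gtrsim n^r$ points $x$ for which the sets $xV$ are disjoint. On the other hand, $\phi_j(H_n)$ is covered by $O(n^{r_j})$ left translates of a fixed compact set. Taking $E=H_nV$ and letting $n\to\infty$ gives \eqref{rank}.

If $H$ is closed and noncompact, let $E$ be a disjoint union of $n$ sets $xV$ with $x\in H$. Then $|\phi_j(E)|=O(n)$ for all $j$, and $|\phi_j(E)|=O(1)$ when $\overline{\phi_j(H)}$ is compact. This gives \eqref{cover}.
\end{proof}

Together with the choice $E=K$, this proves the converse part of Theorem~\ref{thm:td}, and shows that $\A(G)\le\B(G)$.

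Define the modular function by $|Ex|=\Delta(x)|E|$, and define $\Delta_j$ on $G_j$ likewise. We will need the identity
\begin{equation}\label{modular}
\Delta(x)=\prod_j\Delta_j(\phi_j(x))^{s_j}\qquad(x\in G).
\end{equation}

\begin{lemma}\label{lem:intersect}
Let $G$ be totally disconnected, with $\A(G)<\infty$. Then \eqref{modular} holds, and $A$ is invariant under conjugation. For compact open subgroups $K,K'$,
\begin{equation}\label{intersect}
A(K)A(K')\le\B(G)\,A(K\cap K').
\end{equation}
\end{lemma}

\begin{proof}
The ratio $\chi$ of the two sides of \eqref{modular} is a homomorphism into $(0,\infty)$, and $A(x^{-1}Kx)=\chi(x)A(K)$. So $\chi$ is bounded, and hence trivial. For \eqref{intersect}, apply \eqref{sets} to $KK'$. We have $|KK'|=|K||K'|/|K\cap K'|$, the same formula holds in $G_j$, and $\phi_j(K)\cap\phi_j(K')\supset\phi_j(K\cap K')$.
\end{proof}

\begin{lemma}\label{lem:local}
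Let $G$ be a connected Lie group, and let $V$ range over its compact identity neighborhoods. Then $\inf_Vb(V)<\infty$ if and only if the codimension condition holds. If $\B(\fr g)<\infty$, then $\inf_Vb(V)=\B(\fr g)$ and \eqref{modular} holds.
\end{lemma}

\begin{proof}
We have $\phi_j\circ\exp=\exp\circ\,d\phi_j$, and in exponential coordinates the Haar densities tend to $1$ at the origin. So for a small ball $U\subset\fr g$ about $0$, the constants $b(\exp U)$ and $b(U)$ agree up to a factor that tends to $1$ as $U$ shrinks. Now (F3) gives the first assertion.

If $\B(\fr g)<\infty$ then $\delta(\fr g)=0$, so $b(U)=\B(\fr g)$ by dilation. Changing variables by $\Ad x$ and $\Ad\phi_j(x)$ in the linear inequality gives $|\det\Ad x|=\prod_j|\det\Ad\phi_j(x)|^{s_j}$, which is \eqref{modular}.
\end{proof}

\section{Factorization}

The first lemma is standard; compare \cite{C,BC,CLL}.

\begin{lemma}\label{lem:factor}
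Let $N$ be admissible, with quotient map $\pi$. Then $b(\pi^{-1}S)\le\B(N)b(S)$ for compact $S\subset G/N$ whenever $\B(N)<\infty$. Hence $\B(G)\le\B(N)\B(G/N)$.

If $W$ is compact and normal then $\B(G/W)\le\B(G)$. If a family of such $W$ has members in every identity neighborhood, then $\B(G)=\sup_W\B(G/W)$.
\end{lemma}

\begin{proof}
Apply the inequality for $N$ on each coset $xN$. Then apply the inequality for $S$ to the functions $y\mapsto\int_{\phi_j(N)}f_j(yw)\,dw$ on $G_j/\phi_j(N)$.

The constant $\B(G/W)$ results from restricting \eqref{main} to $\phi_j(W)$-invariant functions. As $W$ shrinks, the average of $f_j$ over $\phi_j(W)$ converges uniformly to $f_j$, and it has the same integral.
\end{proof}

The next two lemmas reduce the domain of integration.

\begin{lemma}\label{lem:holder}
Suppose that $\sum_{k\in I}s_k\ge1$, and that the open subgroup $O$ contains $\KK_k$ for all $k\in I$. Then $b(S)\le\sup_xb(S\cap xO)$ for every compact $S$.
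\end{lemma}

\begin{proof}
Normalize $\int f_j=1$. The integral over $S\cap xO$ is at most
\[
b(S\cap xO)\prod_{k\in I}\Big(\int_{\phi_k(xO)}f_k\Big)^{s_k}.
\]
For $k\in I$, distinct cosets $xO$ have disjoint images under $\phi_k$. By H\"older's inequality the sum of these products over all cosets is at most $1$.
\end{proof}

For $P,Y\subset G$ write
\[
{}^PY=\{xyx^{-1}:x\in P,\ y\in Y\},\qquad T(Y)=\{t:\ t^{-1}Yt\cap Y\ne\emptyset\}.
\]
If $Y$ is compact then $T(Y)$ is closed. As $Y$ shrinks through the compact neighborhoods of a point $g$, the sets $T(Y)$ decrease to the centralizer of $g$.

\begin{lemma}\label{lem:conj}
Assume \eqref{modular}. Let $P,Y_1,\dots,Y_n$ be compact sets such that $0<b(Y_i)<\infty$ and $b({}^PY_i)\le\lambda\,b(Y_i)$. Then
\[
b(P)\le\lambda^n\sup\Big\{b(S):\ S\subset P\text{ compact},\ S^{-1}S\subset\bigcap_iT(Y_i)\Big\}.
\]
\end{lemma}

\begin{proof}
The hypothesis is inherited by compact subsets of $P$, so by iteration we may take $n=1$ and $Y=Y_1$. Let $\sigma$ be the supremum, which we may assume finite. Given nonnegative $f_j,u_j\in C_c(G_j)$ of integral $1$, set
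\[
f_j^\zeta(w)=f_j(w)\,u_j(w^{-1}\zeta w)\,\Delta_j(w),\qquad F_j(\zeta)=\int_{G_j}f_j^\zeta(w)\,dw.
\]
Then $\int F_j=1$. For $z\in G$ let $S_z=\{x\in P:x^{-1}zx\in Y\}$. This set is empty unless $z\in{}^PY$. If $x,x'\in S_z$ and $t=x^{-1}x'$, then $t^{-1}(x^{-1}zx)t=x'^{-1}zx'$. Hence $S_z^{-1}S_z\subset T(Y)$.

Substitute $y=x^{-1}zx$, so that $dy=\Delta(x)\,dz$. By \eqref{modular},
\begin{align*}
\int_P\prod_jf_j(\phi_j(x))^{s_j}dx\int_Y\prod_ju_j(\phi_j(y))^{s_j}dy
&=\int_{{}^PY}\int_{S_z}\prod_jf_j^{\phi_j(z)}(\phi_j(x))^{s_j}\,dx\,dz\\
&\le\sigma\int_{{}^PY}\prod_jF_j(\phi_j(z))^{s_j}\,dz\le\sigma\,b({}^PY).
\end{align*}
Taking suprema gives $b(P)b(Y)\le\sigma\,b({}^PY)$.
\end{proof}

This is a variant of Ball's convolution argument \cite{Ball}, which also underlies \cite{BJ} and the localization in \cite{BBBCF}. Using conjugation in place of convolution confines the integral to a neighborhood of a coset of a centralizer. That is how the problem will be reduced to Abelian groups.

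\begin{lemma}\label{lem:equal}
Let $N$ be admissible. Then $\B(G)=\B(N)\B(G/N)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $N$ and all $\phi_j(N)$ are vector groups, and $\dim N=\sum_js_j\dim\phi_j(N)$.
\item[(b)] $N\cong\Z^r$, and there is a set $J$ with $\sum_{j\in J}s_j=1$ such that $\phi_j|_N$ is injective for $j\in J$ and trivial for $j\notin J$.
\item[(c)] There is a set $J$ as in (b), and a continuous homomorphism $\rho:G\to G^*$ to a locally compact group which maps $N$ isomorphically onto an open subgroup and factors as $\rho_j\circ\phi_j$ for each $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact $P\subset G$ and $0<\beta<\B(N)$. It suffices to find continuous $h_j\ge0$ on $G_j$ such that
\begin{equation}\label{lift}
\int_{\phi_j(N)}h_j(yw)\,dw\le1\quad(y\in G_j),\qquad
\int_N\prod_jh_j(\phi_j(xn))^{s_j}dn\ge\beta\quad(x\in P).
\end{equation}
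Indeed, applying \eqref{main} to $F_jh_j$, with $F_j$ defined on $G_j/\phi_j(N)$, then gives $\beta\,b(\pi P)\le\B(G)$. Lemma~\ref{lem:factor} supplies the opposite inequality.

In cases (b) and (c), transport the measure of $N$ to $\phi_j(N)$ for $j\in J$, and use unit masses for $j\notin J$. Then $\B(N)=1$ by H\"older's inequality.

In case (c), place a translate of one continuous probability density on each coset of $\rho(N)$. This gives a continuous $h\ge0$ on $G^*$ with $\int_Nh(g\rho(n))\,dn=1$ for all $g$. Take $h_j=h\circ\rho_j$ for $j\in J$, and $h_j=1$ otherwise.

In cases (a) and (b), choose $0\le\theta_j\in C_c(G_j)$ with $\int_{\phi_j(N)}\theta_j(yw)\,dw\le1$ for all $y$, and with equality for $y\in\phi_j(P)$. For probability densities $u_j\in C_c(\phi_j(N))$ put
\[
h_j(y)=\int_{\phi_j(N)}\theta_j(yw^{-1})u_j(w)\,dw.
\]
The first condition in \eqref{lift} holds. Let $\Omega_j$ be the compact set $\phi_j(N)\cap\phi_j(P)^{-1}\supp\theta_j$. Writing $\phi_j(N)$ additively, we have
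\[
h_j(\phi_j(xn))\ge\min_{w\in\Omega_j}u_j(\phi_j(n)-w)\qquad(x\in P,\ n\in N).
\]
In case (a), start from densities with $\int_N\prod_j(u_j\circ\phi_j)^{s_j}>\beta$ and dilate them all by a large factor. By scale invariance this has the effect of shrinking each $\Omega_j$ to $0$, so Fatou's lemma gives the second condition. In case (b), let $u_j\circ\phi_j$ be the normalized indicator function of one large cube, for all $j\in J$.
\end{proof}

\section{Equality in two fundamental cases}

A group is \emph{elliptic} if each of its compact subsets lies in a compact subgroup.

\begin{lemma}\label{lem:elliptic}
If $G$ is totally disconnected and elliptic, then $\B(G)=\A(G)$.
\end{lemma}

\begin{proof}
Every compact set lies in a compact open subgroup $U$. By Lemma~\ref{lem:factor} and (F1), $\B(U)=\sup_W\A(U/W)\le\A(G)$, where $W$ ranges over the open normal subgroups of $U$.
\end{proof}

The second case is contained in \cite[Theorem C]{CLL}. We include a short proof.

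\begin{lemma}\label{lem:compact}
If a compact connected Lie group $G$ satisfies the codimension condition, then $\B(G)=1$ for probability measures.
\end{lemma}

\begin{proof}
Constant functions give $\B(G)\ge1$. Lemma~\ref{lem:local} and compactness give $\B(G)<\infty$. If $G$ is a torus, apply \eqref{main} to $f_j(y)f_j(ky)$ and let the integer $k$ tend to infinity. Since $\int u(y)u(ky)\,dy\to(\int u)^2$ for continuous $u$ on any torus, we obtain $\B(G)^2\le\B(G)$.

Otherwise $\fr g=\fr s\oplus\fr b$, a sum of ideals in which $\fr s$ is simple and generates a compact normal subgroup $S$. If $\phi_j(S)\ne\{1\}$, then $d\phi_j(\fr b)$ has codimension $\dim\fr s$ in $\fr g_j$. Since $\delta(\fr g)\le\delta(\fr b)$, the corresponding $s_j$ have sum at most $1$. So $\B(S)\le1$ by H\"older's inequality. By Lemma~\ref{lem:factor} and induction on the dimension, $\B(G)\le\B(G/S)=1$.
\end{proof}

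\section{Conclusion of proof for totally disconnected groups}

We cannot assume that the supremum $\A(G)$ is attained. The group $R$ in the next lemma is a substitute for a smallest maximizing subgroup.

\begin{lemma}\label{lem:R}
Let $G$ be totally disconnected. Let $c$ be a conjugation-invariant function from its compact open subgroups to $[0,\infty)$, with $\inf c=0$ and $c(K\cap K')\le c(K)+c(K')$. Then $G$ has a closed normal subgroup $R$ with these properties.
\begin{enumerate}
\item[(a)] Every open set containing $R$ contains subgroups $K$ with $c(K)$ arbitrarily small.
\item[(b)] If $D\subset R$ and $\Sigma\subset G$ are compact, then $D$ lies in a compact subgroup of $R$ normalized by $\Sigma$.
\item[(c)] If $E\le G$ is open and elliptic, then so is $RE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the set of points $x$ such that each neighborhood of $x$ meets every $K$ with $c(K)$ sufficiently small. This is a closed normal subgroup. Each point outside $R$ has a neighborhood which is missed by subgroups with $c$ arbitrarily small. Taking a finite cover and intersecting the subgroups, we find that
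\begin{equation}\label{miss}
\inf\{c(K'):K'\cap X=\emptyset\}=0\quad\text{for every compact $X$ disjoint from $R$.}
\end{equation}
If $O\supset R$ is open and $c(K)$ is small, apply this to $X=K\setminus O$ and form $K\cap K'$. This proves (a).

For (b), write $X^g=g^{-1}Xg$ and $X_R=X\cap R$. Fix a compact open subgroup $V$. Enlarge $\Sigma$ so that it is symmetric and contains $V\cup D$, and let $\Gamma$ be the open subgroup that it generates. The set $D'=D\cup\bigcup_{\sigma\in\Sigma}V_R^\sigma$ is a compact subset of $R$, so it meets finitely many cosets $xV$. Hence there is $\gamma>0$ such that $D'\subset KV$ whenever $c(K)<\gamma$.

Given such a $K$, use \eqref{miss} to find $K'$ with $K\cap K'\subset K_RV$ and $c(K\cap K')<\gamma$. Then $D'\subset K_RV$, and therefore $D'\subset K_RV_R$. Fix one such $K$. The same inclusion holds for its conjugates, so
\[
(D')^g\subset K_RV_R^g\qquad(g\in G).
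\]
In particular $K_RV_R^{\sigma g}\subset K_RV_R^g$ for $\sigma\in\Sigma$. Since $\Sigma$ is symmetric, it follows that $K_RV_R^g=K_RV_R$ for all $g\in\Gamma$.

The compact set $K_RV_R$ is thus invariant under right multiplication by the group $W$ generated by $\{V_R^g:g\in\Gamma\}$. This group is open in $R$, hence closed, and hence compact. It is normalized by $\Gamma$. For $g\in\Gamma$,
\[
D^g\subset K_RV_R\cap\Gamma\subset(K_R\cap\Gamma)W,
\]
and the last set is a compact subgroup of $R$. The closed subgroup generated by these sets $D^g$ therefore satisfies (b).

A compact subset of $RE$ lies in $DU$ for some finite $D\subset R$ and some compact subgroup $U\le E$. So (c) follows from (b) with $\Sigma=U$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $G$ and $R$ be as in Lemma~\ref{lem:R}, and assume \eqref{rank}. Let $Z\supset R$ be a normal subgroup with $Z/R$ Abelian. Then every compact $D\subset Z$ lies in an open subgroup $O$ with $\B(O)\le\A(G)$.
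\end{lemma}

\begin{proof}
Fix a compact open subgroup $U$, and enlarge $D$ to be invariant under conjugation by $U$. The commutators of elements of $D$ form a compact subset of $R$. They therefore lie in a compact subgroup $W_0$ normalized by $D\cup U$. The closed subgroup $H$ generated by $D$ and $W_0$ is flat and totally disconnected. So it has a largest compact subgroup $W$, and $H/W\cong\Z^n$ for some $n$.

The group $U$ normalizes $H$ and $W$, and some open subgroup $V\le U$ acts trivially on $H/W$. Put $O=HV$. Then $WV$ is a compact open normal subgroup of $O$, and $O/WV\cong H/W$.

If $W\le H'\le H$, then $\rank\overline{\phi_j(H')}$ equals the rank of the image of $H'$ in the discrete group $\phi_j(O)/\phi_j(WV)$. Thus $O/WV$ satisfies \eqref{rank}. Give this quotient datum counting measures, and give $WV$ and its images the restricted measures. By Lemma~\ref{lem:factor}, (F2) and Lemma~\ref{lem:elliptic}, $\B(O)\le\B(WV)\le\A(G)$.
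\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
It remains to show that $\B(G)\le\A(G)$ when $s\in\PP(G)$ and $\A(G)<\infty$. Both hypotheses pass to open subgroups. We use induction on the cardinality of
\[
I=\{k:\ G_k\text{ is not elliptic}\}.
\]
By Lemma~\ref{lem:elliptic} we may assume that $G$ is not elliptic. It then has a compactly generated noncompact open subgroup, and \eqref{cover} gives $\sum_{k\in I}s_k\ge1$. In particular $I\neq\emptyset$, which settles the base of the induction.

\emph{Step 1: a maximal elliptic subgroup.}
By Zorn's lemma there is a maximal open elliptic subgroup $E$. Put $\alpha=\A(E)=\B(E)$. For $k\in I$ let $H_k=\KK_kE$. Its image under $\phi_j$ is elliptic for $j=k$ and for all $j\notin I$. So $\B(H_k)=\A(H_k)$ by induction.

By Lemma~\ref{lem:intersect}, the function $\log(\A(H_k)/A(K))$ satisfies the hypotheses of Lemma~\ref{lem:R} on $H_k$. The resulting normal subgroup lies in $E$, by (c) and maximality. Then (a) shows that
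\begin{equation}\label{Hk}
\B(H_k)=\A(H_k)=\alpha\qquad(k\in I).
\end{equation}

\emph{Step 2: a common normal subgroup.}
Let $G'$ be the open subgroup generated by all the $H_k$. By Lemma~\ref{lem:holder}, $\B(G)=\B(G')$. For compact open $K\le G'$ define
\[
c(K)=\log\big(\alpha/\A(K\cap E)\big).
\]
Then $\inf c=0$, and $c(K\cap K')\le c(K)+c(K')$ by \eqref{intersect} applied in $E$.

Let $K_1\le K\cap H_k$ and $K_2\le E$ be compact open subgroups. By \eqref{intersect} and \eqref{Hk}, $A(K_1\cap K_2)\ge A(K_1)A(K_2)/\alpha$. Taking suprema gives $\A(K\cap E)=\A(K\cap H_k)$. Hence $c$ is invariant under conjugation by each $H_k$, and so by $G'$. Let $R$ be the normal subgroup of $G'$ given by Lemma~\ref{lem:R}. Again $R\subset E$ by maximality.

\emph{Step 3: localization.}
We now work in $G'$. Let $M$ be the closed normal subgroup generated by $R$ and $\bigcup_{k\in I}\KK_k$, and let $Z/R$ be the center of $M/R$. Fix a compact set $P$ and a number $\lambda>1$. By Lemma~\ref{lem:abelian}, $Z\cap P^{-1}P$ lies in an open subgroup $O$ with $\B(O)\le\A(G)$.

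Let $g$ range over $\bigcup_{k\in I}\KK_k$ and $V$ over the compact open subgroups. Passing to $G'/R$ shows that the sets $MV\cap T(gRV)$ are closed, and that their intersection is $Z$. By compactness there are $g_1,\dots,g_n$ and $V$ such that
\begin{equation}\label{trap}
P^{-1}P\cap MV\cap\bigcap_iT(g_iRV)\subset O.
\end{equation}
Shrink $V$ so that ${}^PV\subset E$. By Lemma~\ref{lem:R}(a) and the definition of $c$, there is a compact open subgroup $K\subset RV\cap E$ with $A(K)\ge\alpha/\lambda$.

Put $Y_i=g_iK$. Then $\alpha/\lambda\le b(Y_i)\le\alpha$. If $g_i\in\KK_k$ then ${}^PY_i\subset\KK_kRE=H_k$, so $b({}^PY_i)\le\alpha$ by \eqref{Hk}. Apply Lemma~\ref{lem:conj}, and then Lemma~\ref{lem:holder} with the open subgroup $MV$. By \eqref{trap},
\[
b(P)\le\lambda^n\sup\{b(S):S\text{ compact},\ S^{-1}S\subset O\}\le\lambda^n\B(O)\le\lambda^n\A(G).
\]
Since $n$ does not depend on $\lambda$, we conclude that $b(P)\le\A(G)$.
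\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
A discrete flat group is finitely generated and has finite conjugacy classes, so its center has finite index. Hence (a) and (b) together say that $s\in\PP(G)$, and the finiteness criterion follows from Theorem~\ref{thm:td}.

Suppose that $\B(G)<\infty$. Adjoin to the datum the identity map of $G$, with a small exponent $\eta>0$. This replaces $A(K)$ by $A_\eta(K)=A(K)|K|^{-\eta}$. The function $A_\eta$ tends to $0$ as $|K|\to\infty$, and takes finitely many values on subgroups of bounded order. So it has a maximum.

By Theorem~\ref{thm:td} and \eqref{intersect}, the intersection of two maximizers is a maximizer. Thus there is a smallest maximizer $K_\eta$, and it is normal. For each finite subgroup $K$ we have $A(K_\eta)\ge A_\eta(K_\eta)\ge A(K)|K|^{-\eta}$. Let $\eta\to0$.
\end{proof}

\section{The identity component}

In the first two lemmas $G$ need not be connected. We assume that $G^\circ$ is a nontrivial Lie group, and use the notation of Definition~\ref{def:codim} with $W=\{1\}$. A subspace of $\fr g$ is \emph{invariant} if $\Ad G$ preserves it. Invariant subspaces are ideals, and each $\fr k_j$ is invariant. The first lemma refines the use of critical subspaces in \cite{BCCT08}.

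\begin{lemma}\label{lem:ideal}
Let $\mu=\min_{\fr v\ne0}\delta(\fr v)/\dim\fr v$, and let $\mathcal C$ be the family of subspaces with $\delta(\fr v)=\mu\dim\fr v$. Then $\mathcal C$ has a nonzero invariant member $\fr a$ which either is Abelian, or is semisimple and satisfies $\fr a\cap\fr k_j\in\{0,\fr a\}$ for all $j$. If $\fr g\in\mathcal C$, then the center $\fr z$ of $\fr g$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
The function $\delta-\mu\dim$ is nonnegative and submodular, so $\mathcal C$ is closed under sums and intersections. For $x\in\fr g$, the map $\ad x$ descends to $\fr g/\fr k_j$. Rank and nullity in these quotients give
\[
\delta(\fr v)\ge\delta(\fr v\cap\ker\ad x)+\delta([x,\fr v]).
\]
So if $\fr v\in\mathcal C$, both subspaces on the right belong to $\mathcal C$. Consequently $\mathcal C$ contains the center of each ideal in $\mathcal C$. It also contains $[\fr w,\fr v]$ for every subspace $\fr w$ and every $\fr v\in\mathcal C$.

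The family $\mathcal C$ is preserved by $\Ad G$, so its largest member is invariant. Let $\fr a$ be a minimal nonzero invariant member, and suppose that it is not Abelian. Then its center is $0$. Let $\fr r$ be its solvable radical. The subspace $[\fr r,\fr a]\subset\fr r$ is an invariant member of $\mathcal C$. It cannot equal $\fr a$, since $\fr a$ would then be both solvable and perfect. So it is $0$, whence $\fr r=0$ and $\fr a$ is semisimple.

Each simple ideal $\fr s=[\fr s,\fr a]$ of $\fr a$ belongs to $\mathcal C$. By minimality its $\Ad G$-conjugates span $\fr a$. Hence the invariant ideal $\fr a\cap\fr k_j$ is $0$ or $\fr a$.
\end{proof}

\begin{lemma}\label{lem:peel}
Suppose that $G^\circ\neq\{1\}$ has no nontrivial compact normal subgroup, that $s\in\PP(G)$, and that $\delta(\fr g)\le0$. Then $\delta(\fr g)=0\le\delta(\fr v)$ for all $\fr v$. Moreover there is a nontrivial connected admissible subgroup $N$ with
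\[
\B(G)=\B(N)\B(G/N),
\]
of one of two types:
\begin{enumerate}
\item[(V)] $N$ satisfies hypothesis (a) of Lemma~\ref{lem:equal};
\item[(S)] for some $J$ with $\sum_{j\in J}s_j=1$, the map $\phi_j|_N$ is injective for $j\in J$ and trivial for $j\notin J$.
\end{enumerate}
If $\fr z\ne0$, one may take $N=\exp\fr z$, which is of type {\rm(V)}.
\end{lemma}

\begin{proof}
We start with an observation. Let $\psi$ be a continuous homomorphism from $\R^r$ or $\Z^r$ to $G_j$, and let $r'$ be the rank of the closure of its image. Then $\psi$ induces a linear surjection $\R^r\to\R^{r'}$. So $r'\le r$, and if $r'=r$ then $\psi$ is a closed embedding.

Suppose that $\fr a$ is Abelian and invariant, with $\delta(\fr a)\le0$. The closure of $\exp\fr a$ is connected and Abelian, and its maximal torus is normal in $G^\circ$, hence trivial. So $N=\exp\fr a$ is a closed vector group. The map $\phi_j|_N$ factors through $\fr a/(\fr a\cap\fr k_j)$. By \eqref{rank} and the observation, $\delta(\fr a)=0$, and each $\fr a/(\fr a\cap\fr k_j)$ embeds as a closed subgroup of $G_j$. Thus $N$ is admissible and of type (V), and Lemma~\ref{lem:equal}(a) applies.

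Now take $\mu$ and $\fr a$ from Lemma~\ref{lem:ideal}. Since $\delta(\fr g)\le0$, we have $\mu\le0$. If $\fr a$ is Abelian, we have just shown that $\mu=0$. If $\fr a$ is semisimple, let $J=\{j:\fr a\cap\fr k_j=0\}$, so that $\mu=\sum_{j\in J}s_j-1$. The closure of the subgroup generated by $\exp\fr a$ is connected and normal, hence noncompact. It lies in $\KK_j$ for $j\notin J$. So \eqref{cover} gives $\mu=0$ in this case too.

Therefore $\delta\ge0$ and $\delta(\fr g)=0$, and Lemma~\ref{lem:ideal} gives $\delta(\fr z)=0$. This finishes the proof unless $\fr z=0$ and $\fr a$ is semisimple, which we now assume.

Write $\fr g=\fr a\oplus\fr b$, where $\fr b$ is the centralizer of $\fr a$. Since $\fr z=0$, the centralizer of $\fr b$ is $\fr a$. So the connected subgroup $N$ with Lie algebra $\fr a$ is closed. Its center $D$ is discrete, finitely generated and normal in $G$. The torsion subgroup of $D$ is finite and normal, so $D\cong\Z^r$. Since $\sum_{j\in J}s_j=1$, condition \eqref{rank} and the observation show that $\phi_j|_D$ is a closed embedding for each $j\in J$.

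Define $\rho:G\to\Aut(\fr a)$ by $\rho(x)=\Ad x|_{\fr a}$. It induces an isomorphism of $N/D$ onto the identity component of $\Aut(\fr a)$. Let $j\in J$ and $x\in\KK_j$. The map $n\mapsto xnx^{-1}n^{-1}$ sends the connected group $N$ into the discrete group $N\cap\KK_j$, so $x$ centralizes $N$. Thus $\rho$ factors through $\phi_j$.

It follows that $N\cap\KK_j\subset D$, so $\phi_j|_N$ is injective. It is also proper. Indeed, if $\phi_j(n)$ remains in a compact set then so does $\rho(n)$. Then $n$ remains in a compact set modulo $D$, and $\phi_j|_D$ is proper. Hence $N$ is admissible and of type (S). Applying Lemma~\ref{lem:equal}(b) to $D$ and Lemma~\ref{lem:equal}(c) to $N/D$ gives
\[
\B(G)=\B(D)\B(N/D)\B(G/N)\ge\B(N)\B(G/N).
\]
The reverse inequality is Lemma~\ref{lem:factor}.
\end{proof}

\begin{proposition}\label{prop:lie}
Let $G$ be a connected Lie group with no nontrivial compact normal subgroup. If $s\in\PP(G)$ and $\delta(\fr g)\le0$, then $\B(G)=\B(\fr g)<\infty$.
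\end{proposition}

\begin{proof}
We may assume that $n=\dim G>0$. By Lemma~\ref{lem:peel} and (F3), $\beta=\B(\fr g)$ is finite. By Lemma~\ref{lem:local}, $\B(G)\ge\beta$ and \eqref{modular} holds. Fix a nonempty compact set $P$ and a number $\lambda>1$. Let $Z$ be the center of $G$, and let $D=Z\cap P^{-1}P$.

We first find a neighborhood $O$ of $D$ with $b(O)\le\lambda\beta$. The group $Z^\circ=\exp\fr z$ is trivial or of type (V). Lemma~\ref{lem:equal}(a), applied to the linear datum, gives $\beta=\B(Z^\circ)\B(\fr g/\fr z)$. Let $\pi:G\to G/Z^\circ$ be the quotient map, and let $\psi_j$ be the maps of the quotient datum.

The discrete group $\pi Z$ is torsion-free, because $Z$ is torsion-free and $Z^\circ$ is divisible. For a finitely generated $\Lambda\le\pi Z$,
\[
\rank\overline{\phi_j(\pi^{-1}\Lambda)}\le\dim\phi_j(Z^\circ)+\rank\psi_j(\Lambda),
\]
where $\psi_j(\Lambda)$ is given the discrete topology. By \eqref{rank} and $\delta(\fr z)=0$, we get $\rank\Lambda\le\sum_js_j\rank\psi_j(\Lambda)$. So (F2) applies to $\pi Z$ and its images, all regarded as discrete groups.

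Choose a compact identity neighborhood $V\subset G/Z^\circ$ with $b(V)\le\lambda\B(\fr g/\fr z)$. Take it so small that, for each $j$, the translates of $\psi_j(V)$ by the points of the finite set $\psi_j(\pi D)$ are disjoint. By (F2),
\[
\int_{(\pi D)V}\prod_j(f_j\circ\psi_j)^{s_j}
\le b(V)\sum_{z\in\pi D}\prod_j\Big(\int_{\psi_j(z)\psi_j(V)}f_j\Big)^{s_j}
\le b(V)\prod_j\Big(\int f_j\Big)^{s_j}.
\]
By Lemma~\ref{lem:factor}, $O=\pi^{-1}((\pi D)V)$ satisfies $b(O)\le\lambda\beta$.

Next choose an open identity neighborhood $U\subset G$ with $b(U)\le\lambda\beta$. Let $g_i=\exp y_i$, where $y_1,\dots,y_n$ is a basis of $\fr g$. Take the $y_i$ so small that ${}^P\{g_i\}\subset U$, and that $\exp$ is injective on a ball containing $\Ad(t)y_i$ for all $i$ and all $t\in P^{-1}P$. Then an element of $P^{-1}P$ that commutes with every $g_i$ belongs to $D$.

By compactness, sufficiently small compact neighborhoods $Y_i$ of $g_i$ satisfy
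\[
{}^PY_i\subset U,\qquad P^{-1}P\cap\bigcap_iT(Y_i)\subset O,\qquad\beta\le b(Y_i)<\infty.
\]
Lemma~\ref{lem:conj} now gives $b(P)\le\lambda^nb(O)\le\lambda^{n+1}\beta$. Let $\lambda\to1$.
\end{proof}

\begin{proposition}\label{prop:connected}
If $G$ is connected and satisfies the codimension condition, then $\B(G)=\B(L)$, where $L=G/C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:factor} and (F4), it suffices to prove that $\B(G)\le\B(L)$ when $G$ is a Lie group and $\B(L)<\infty$. We use induction on $\dim G$, the case $G=\{1\}$ being trivial.

We have $s\in\PP(L)$ by Lemma~\ref{lem:nec}, and $\delta(\fr l)=\delta(\fr g)-\delta(\fr c)\le0$, where $\fr c$ is the Lie algebra of $C$. By Lemma~\ref{lem:peel}, $\delta(\fr l)=0$. Thus $\delta(\fr c)=\delta(\fr g)$, so $C^\circ$ satisfies the codimension condition. If $C^\circ\ne\{1\}$, then Lemma~\ref{lem:compact} and induction give $\B(G)\le\B(G/C^\circ)=\B(L)$.

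Suppose then that $C$ is finite. Let $\psi_j$ be the maps of the datum $L$, and take $N\le L$ from Lemma~\ref{lem:peel}. Let $N'$ be the identity component of its preimage in $G$. Then $\phi_j(N')$ is the identity component of the preimage of $\psi_j(N)$ in $G_j$, so $N'$ is admissible. The maps $N'\to N$ and $\phi_j(N')\to\psi_j(N)$ are finite coverings. Normalize measures so that these maps push Haar measure forward to Haar measure. The same is then true of $G/N'\to L/N$ and of the corresponding maps of target groups.

In type (V) the coverings are isomorphisms, so $\B(N')=\B(N)$. In type (S), normalize as in Lemma~\ref{lem:equal}, so that $\B(N)=1$. Then $\phi_j|_{N'}$ preserves measure for $j\in J$ and is trivial for $j\notin J$, so $\B(N')\le1$ by H\"older's inequality.

The groups $G/N'$ and $L/N$ have the same quotient by their largest compact normal subgroups. Hence $\B(G/N')=\B(L/N)$ by induction. Therefore
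\[
\B(G)\le\B(N')\B(G/N')\le\B(N)\B(L/N)=\B(L).\qedhere
\]
\end{proof}

\section{Extension to general groups}

\begin{lemma}\label{lem:codim}
If $\B(G)<\infty$, then the codimension condition holds.
\end{lemma}

\begin{proof}
Let $W_0$ be a compact normal subgroup of $G^\circ$ with Lie quotient. By (F4), choose an open subgroup $G'$ and a small compact normal subgroup $W'$ of $G'$, with $G'/W'$ a connected Lie group. Since $G^\circ/W_0$ has no small subgroups, we may arrange that $W=G^\circ\cap W'$ lies in $W_0$. The group $G'/G^\circ W'$ is both connected and totally disconnected, so $G'/W'\cong G^\circ/W$.

The kernel of $G^\circ/W\to\phi_j(G')/\phi_j(W')$ contains the image of $G^\circ\cap\KK_j$. The quotient of the first group by the second injects continuously into $\phi_j(W')/\phi_j(W)$, which is profinite. So the kernel has Lie algebra $\fr k_j$. Since $\B(G'/W')\le\B(G)<\infty$, Lemma~\ref{lem:local} gives the required inequalities for $W$, and hence for $W_0$.
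\end{proof}

\begin{lemma}\label{lem:lower}
If $\B(G)<\infty$, then $G^\circ$ is admissible and $\B(L)\B(Q)\le\B(G)$.
\end{lemma}

\begin{proof}
We use induction on $\dim L$. The subgroup $C$ is normal in $G$, and $\B(G/C)\le\B(G)$. So we may assume that $G^\circ=L$, and that $L\neq\{1\}$.

By Lemmas~\ref{lem:nec} and \ref{lem:codim}, Lemma~\ref{lem:peel} applies to $G$. It yields $N\le L$ with $\B(G)=\B(N)\B(G/N)$, so $\B(G/N)<\infty$. By induction, $L/N$ is admissible in $G/N$, and hence $L$ is admissible in $G$.

Let $L'$ be the quotient of $L/N$ by its largest compact normal subgroup. Induction also gives $\B(L')\B(Q)\le\B(G/N)$. By Lemma~\ref{lem:codim} and Proposition~\ref{prop:connected}, $\B(L')=\B(L/N)$. Therefore
\[
\B(L)\B(Q)\le\B(N)\B(L/N)\B(Q)\le\B(N)\B(G/N)=\B(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume (i)--(iv). Propositions~\ref{prop:connected} and \ref{prop:lie} give $\B(G^\circ)=\B(L)=\B(\fr l)<\infty$. Theorem~\ref{thm:td} gives $\B(Q)=\A(Q)<\infty$. So $\B(G)\le\B(\fr l)\A(Q)<\infty$ by Lemma~\ref{lem:factor}, and equality holds by Lemma~\ref{lem:lower}.

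Conversely, assume that $\B(G)<\infty$. Lemmas~\ref{lem:lower} and \ref{lem:codim} give (i) and (ii), and show that $\B(L)$ and $\B(Q)$ are finite. Then (iii) follows from Lemma~\ref{lem:nec}, and (iv) from $\A(Q)\le\B(Q)$.
\end{proof}

\begin{thebibliography}{20}

\bibitem{Ball}
K.~Ball,
{\em Volumes of sections of cubes and related problems},
Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{BBBCF}
J.~Bennett, N.~Bez, S.~Buschenhenke, M.~G.~Cowling, and T.~C.~Flock,
{\em On the nonlinear Brascamp--Lieb inequality},
Duke Math. J. 169 (2020), 3291--3338.

\bibitem{BCCT08}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao,
{\em The Brascamp--Lieb inequalities: finiteness, structure and extremals},
Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{BCCT10}
\bysame,
{\em Finite bounds for H\"older-Brascamp-Lieb multilinear inequalities},
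Math. Res. Lett. 17 (2010), 647--666.

\bibitem{BC}
J.~Bennett and M.~G.~Cowling,
{\em Brascamp--Lieb inequalities on locally compact abelian groups},
arXiv:2412.11514.

\bibitem{BJ}
J.~Bennett and E.~Jeong,
{\em Fourier duality in the Brascamp--Lieb inequality},
Math. Proc. Cambridge Philos. Soc. 173 (2022); arXiv:2011.13762.

\bibitem{C}
M.~Christ,
{\em The optimal constants in H\"older-Brascamp-Lieb inequalities for discrete Abelian groups},
arXiv:1307.8442.

\bibitem{CDKSY}
M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon, and K.~Yelick,
{\em On H\"older-Brascamp-Lieb inequalities for torsion-free discrete Abelian groups},
arXiv:1510.04190.

\bibitem{CLL}
M.~G.~Cowling, J.~Li, and C.-W.~Liang,
{\em The Brascamp--Lieb inequality on compact Lie groups and its extinction on homogeneous Lie groups},
arXiv:2602.10647.

\bibitem{L}
E.~H.~Lieb,
{\em Gaussian kernels have only Gaussian maximizers},
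Invent. Math. 102 (1990), 179--208.

\bibitem{MZ}
D.~Montgomery and L.~Zippin,
{\em Topological Transformation Groups},
Interscience, New York, 1955.

\bibitem{WY}
J.~Wu and F.~Yang,
{\em Sharp Young inequalities on locally compact groups},
arXiv:2612.03250.

\end{thebibliography}
\end{document}
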